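# A short proof of scattering for the defocusing NLS on the line with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Ancona and Zanni proved $H^1$ scattering for the mass-supercritical defocusing NLS on the line with variable coefficients, using concentration–compactness and rigidity. We give a short direct proof, under a weaker hypothesis on the leading coefficient. One momentum identity, used with two weights, gives $\int_0^T\|u\|_\infty^6\,dt\lesssim T^{1/3}$. A scalar convolution inequality turns this bound into scattering. In a separate section we reprove their theorem on critical solutions without a profile decomposition.

## 1. Introduction

Consider
$$
iu_t=Au+F(u),\qquad F(u)=|u|^{\beta-1}u,\qquad \beta>5,\qquad x\in\mathbb R, \tag{1}
$$
where $A=-\partial_b\,a\,\partial_b+c$ and $\partial_b=\partial_x-ib$. Throughout, $a,b,c$ are bounded real functions with
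$$
a\ge a_0>0,\qquad \lim_{|x|\to\infty}a=1,\qquad c\ge0,\qquad \langle x\rangle^2\big(c+(a')^2+|a''|\big)\in L^1. \tag{H}
$$
"Solution" means a solution in $C(\mathbb R;H^1)$. A solution *scatters* if there are $\phi_\pm\in H^1$ with $\|u(t)-e^{-itA}\phi_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.

**Theorem A.** *Assume* (H) *and*
$$
xa'(x)<2a(x)\ \text{ for all }x,\qquad xc'\le0\ \text{ in the sense of distributions.} \tag{R}
$$
*Then every solution of* (1) *belongs to $L^4_tL^\infty_x$ and scatters.*

### Previous results

For constant coefficients, scattering is due to Nakanishi [N]. Simpler proofs by interaction Morawetz estimates are in [CHVZ, CGT, PV].

For non-constant coefficients on the line, Banica and Visciglia [BV] treated a delta potential and Lafontaine [L] a repulsive potential. D'Ancona and Zanni [DZ, Theorem 1.2] proved scattering for (1) under (H) and the conditions
$$
-(1-\delta)a\le xa'\le(\tfrac65-\delta)a,\qquad xc'\le0,
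$$
for some $\delta>0$. These three papers use the concentration–compactness and rigidity scheme of Kenig and Merle [KM], as does the more recent work [BM] on inhomogeneous nonlinearities. To my knowledge, the proof in [DZ] is the only previous proof of their theorem.

### What is new

Theorem A contains the scattering theorem of [DZ]. It drops the lower bound on $xa'$ and replaces $6/5$ by $2$.

The main point is the proof, which is complete in Sections 2–4. It uses no profile decomposition, minimal counterexample, perturbation lemma, wave operators or Strichartz estimates for derivatives. It does not assume scattering for the constant-coefficient equation. Besides the elementary Cauchy theory, it quotes only the Hardy–Littlewood–Sobolev inequality and the linear dispersive estimate of [GS]. The latter replaces the $L^p$ bounds for linear wave operators quoted in [DZ].

Several ideas are borrowed.

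- The weight $\int_{-\infty}^x|u|^2$ is the interaction Morawetz weight of [CGT, PV].
- Errors in an interaction identity are controlled by a one-particle estimate in [CD], in dimension at least three.
- Truncating the virial at radius $T^{1/3}$, and deducing scattering from a sublinear space-time bound by restarting the equation at a good time, come from [DM, ADM], building on [T]. Those papers treat radial solutions in dimensions three and two.

On the line the dispersive decay is only $t^{-1/2}$. We compensate by first upgrading the $L^6_t$ bound to an $L^4_t$ bound. This is exactly enough to reach every $\beta>5$.

The proof in [DZ] passes through the following result, their Theorem 1.1, which does not assume repulsivity. We do not need it for Theorem A. For completeness, Section 5 gives a short proof of it too.

**Theorem B.** *Assume* (H). *If some solution of* (1) *does not scatter, then there is a nonzero solution whose orbit is relatively compact in $H^1$.*

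## 2. Standard facts

Multiplication by $\exp(i\int_0^xb)$ is an isomorphism of $H^1$. It preserves $|u|$, commutes with $F$, and conjugates $\partial_x$ to $\partial_b$. So we assume $b=0$. Then $\bar u(-t)$ is a solution whenever $u$ is, and it suffices to prove Theorem A for positive times.

Since $a''\in L^1$ and $a$ is bounded, $a'$ is continuous and vanishes at $\pm\infty$. Integrating $a''$ from $+\infty$ if $x\ge0$, and from $-\infty$ if $x<0$, gives
$$
|a'(x)|\lesssim\langle x\rangle^{-2}. \tag{2}
$$

**The Cauchy problem.** The operator $A\ge0$ is self-adjoint with form domain $H^1$ and domain $H^2$. Thus $e^{-itA}$ is uniformly bounded on both spaces. For $k=1,2$, the map $F$ is Lipschitz on bounded subsets of $H^k$, and
$$
\|F(u)\|_{H^k}\lesssim\|u\|_\infty^{\beta-1}\|u\|_{H^k}. \tag{3}
$$
The contraction principle, the conservation laws and Gronwall's inequality give the usual Cauchy theory (see [C]). Each $H^1$ datum has a unique global solution, which depends continuously on the datum in $C([-T,T];H^1)$. The solution conserves $\|u\|_2$ and
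$$
\mathcal E(u)=Q(u)+\tfrac2{\beta+1}\|u\|_{\beta+1}^{\beta+1},\qquad Q(u)=\int a|u_x|^2+(1+c)|u|^2\,dx\simeq\|u\|_{H^1}^2 .
$$
So it is bounded in $H^1$ and in $L^\infty$. If $u(0)\in H^2$, then $u\in C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$.

Constants below may depend on the coefficients, on $\beta$, and on an upper bound for $\mathcal E(u)$.

**Linear decay.** We quote the following.

> **[GS, Theorem 1].** If $V$ is real and $\langle y\rangle^2V\in L^1(\mathbb R)$, then $H=-\partial_y^2+V$ satisfies $\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$, whether or not zero is a resonance. Here $P_{ac}$ is the projection onto the orthogonal complement of the eigenfunctions.

As in [DZ], we apply the Liouville transformation. Put $y=\int_0^xa^{-1/2}$, $\omega=a^{1/4}$ and $\phi(x)=\psi(y)/\omega$. The map $\psi\mapsto\phi$ is unitary on $L^2$ and is an isomorphism of $L^1$, $L^\infty$ and $H^1$. One integration by parts gives
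$$
\int a|\phi_x|^2+c|\phi|^2\,dx=\int|\psi_y|^2+V|\psi|^2\,dy,\qquad V=c+\frac{\omega_{yy}}{\omega}=c+\frac{a''}4-\frac{(a')^2}{16a}.
$$
By (H), $\langle y\rangle^2V\in L^1$. The form is positive on nonzero functions, so there is no eigenvalue $\le0$. An integrable potential has no positive eigenvalues. Hence $P_{ac}=I$, and
$$
\|e^{-itA}\phi\|_\infty\lesssim|t|^{-1/2}\|\phi\|_1. \tag{4}
$$

The Hardy–Littlewood–Sobolev inequality (HLS) says that convolution with $|t|^{-1/2}$ maps $L^r(\mathbb R)$ to $L^s(\mathbb R)$ when $1<r<2$ and $1/s=1/r-1/2$. Together with (4) it gives
$$
\Big\|\int e^{isA}G(s)\,ds\Big\|_2^2\lesssim\iint\frac{\|G(t)\|_1\|G(s)\|_1}{|t-s|^{1/2}}\,ds\,dt\lesssim\|G\|^2_{L^{4/3}_tL^1_x}.
$$
By duality,
$$
\|e^{-itA}\phi\|_{L^4_tL^\infty_x}\lesssim\|\phi\|_2. \tag{5}
$$

## 3. A Morawetz estimate with loss

**Proposition 1.** *Under* (H) *and* (R), *every solution satisfies*
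$$
\int_0^T\|u(t)\|_\infty^6\,dt\lesssim T^{1/3}\qquad(T\ge1).
$$

*Proof.* By continuous dependence we may assume $u(0)\in H^2$. By (R), the bounded function $c$ is monotone on each half-line, so $dc$ is a finite measure.

Put $\rho=|u|^2$ and $p=\operatorname{Im}(\bar uu_x)$. Then
$$
\rho_t=-2(ap)_x,\qquad \rho|u_x|^2=p^2+\tfrac14\rho_x^2. \tag{6}
$$
Let $\gamma(t,x)$ be real, with $\gamma,\gamma_t,\gamma_x,\gamma_{xx}$ bounded and continuous on $[0,T]\times\mathbb R$. Set $P(t)=\int\gamma p\,dx$, so that $|P|\lesssim\|\gamma\|_\infty$. Integrating by parts in the difference quotient of $P$, we get
$$
P'=\int\gamma_tp\,dx+\operatorname{Re}\int(2\gamma\bar u_x+\gamma_x\bar u)\,iu_t\,dx .
$$
Insert $iu_t=-(au_x)_x+cu+F(u)$ and integrate by parts. The potential contributes $\int c\,(\gamma\rho)_x\,dx=-\int\gamma\rho\,dc$, and the result is
$$
P'=\int\Big[\gamma_tp+(2a\gamma_x-a'\gamma)|u_x|^2+\tfrac12a\gamma_{xx}\rho_x+\tfrac{\beta-1}{\beta+1}\gamma_x|u|^{\beta+1}\Big]dx-\int\gamma\rho\,dc. \tag{7}
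$$

**First weight: $\gamma=R\arctan(x/R)$, with $R\ge1$.** Here $\gamma'=(1+x^2/R^2)^{-1}\ge\langle x\rangle^{-2}$, and so $|\gamma|\ge|\arctan x|$.

The function $(1+s^2)\arctan s-s$ has derivative $2s\arctan s$, so its modulus is at most $\pi s^2/2$. Taking $s=x/R$ gives $|\gamma/\gamma'-x|\le\pi x^2/(2R)$. By (2),
$$
2a\gamma'-a'\gamma\ge\gamma'\,(2a-xa'-C/R).
$$
The function $2a-xa'$ is continuous and positive, and it tends to $2$ at infinity. So its infimum is positive. Hence there is $R_0\ge1$ such that $2a\gamma'-a'\gamma\gtrsim\langle x\rangle^{-2}$, uniformly in $R\ge R_0$.

Next, $|\gamma''|\le2|x|/R^2$ and $|\gamma'''|\le2/R^2$. By (2) again,
$$
\Big|\int a\gamma''\rho_x\,dx\Big|=\Big|\int(a\gamma'')'\rho\,dx\Big|\lesssim R^{-2}.
$$
The nonlinear term in (7) is nonnegative, and $-\gamma\,dc=|\gamma|\,|dc|$ by (R). Define
$$
D(t)=\int\langle x\rangle^{-2}|u_x|^2\,dx+\int\rho\,d\nu,\qquad d\nu=|\arctan x|\,|dc|.
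$$
Integrating (7) in time gives $\int_0^TD\,dt\lesssim R+T/R^2$. With $R=R_0T^{1/3}$,
$$
\int_0^TD(t)\,dt\lesssim T^{1/3}. \tag{8}
$$

The quantity $D$ controls the terms that break translation invariance:
$$
\int|a'||u_x|^2\,dx+\int\rho\,|dc|\lesssim D. \tag{9}
$$
For the first term this is (2). For the second we may assume $c\not\equiv0$. Since $c\in L^1$, it is nonconstant on at least one half-line, so $\nu([-L,L])>0$ for some $L\ge1$. For $x,y\in[-L,L]$,
$$
\rho(x)\le2\rho(y)+4L\int_{-L}^L|u_x|^2 .
$$
Averaging in $y$ against $\nu$ shows that $\rho\lesssim D$ on $[-L,L]$. Outside this interval $|dc|\le\frac4\pi\,d\nu$. This proves (9).

**Second weight: $\gamma(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$.** Now $0\le\gamma\le\|u\|_2^2$ and $\gamma_x=\rho$. By (6), $\gamma_t=-2ap$ and
$$
\gamma_tp+2a\gamma_x|u_x|^2+\tfrac12a\gamma_{xx}\rho_x=2a(\rho|u_x|^2-p^2)+\tfrac12a\rho_x^2=a\rho_x^2 .
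$$
The nonlinear term is again nonnegative. So (7) and (9) give $P'\ge a_0\|\rho_x\|_2^2-CD$. Since $P$ is bounded, (8) yields
$$
\int_0^T\|\rho_x\|_2^2\,dt\lesssim T^{1/3}.
$$
Finally, $\|u\|_\infty^3\le\int|(\rho^{3/2})_x|\,dx\le\frac32\|u\|_2\|\rho_x\|_2$. ∎

## 4. Proof of Theorem A

Set
$$
\varepsilon=\min(1,\beta-5),\qquad m=3+\varepsilon\in(3,4],\qquad q=2m-2\in(4,6],
$$
and
$$
f(t)=\|u(t)\|_\infty,\qquad g_\tau(t)=\|e^{-i(t-\tau)A}u(\tau)\|_\infty .
$$
These functions are bounded and continuous. By (5), $\|g_\tau\|_{L^4(\mathbb R)}\le K$, with $K>0$ independent of $\tau$.

Since $m\le\beta-2$, we have $\|F(u)\|_1\le\|u\|_2^2f^{\beta-2}\lesssim f^m$. Duhamel's formula and (4) give
$$
f(t)\le g_\tau(t)+C\int_\tau^t(t-s)^{-1/2}f(s)^m\,ds\qquad(t\ge\tau). \tag{10}
$$

**Step 1: from $L^6$ to $L^4$.** On $I=[\tau,t]$, inequality (10), HLS and Hölder's inequality give
$$
\|f\|_{L^4(I)}\le K+C\|f^m\|_{L^{4/3}(I)}\le K+C\|f\|_{L^6(I)}^{3\varepsilon}\|f\|_{L^4(I)}^{3-2\varepsilon}. \tag{11}
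$$
Fix $\eta_0>0$ with $C\eta_0^{3\varepsilon}(2K)^{3-2\varepsilon}<K$. As long as $\|f\|_{L^6(\tau,t)}\le\eta_0$, the continuous function $t\mapsto\|f\|_{L^4(\tau,t)}$ cannot equal $2K$. It starts at $0$, so it stays below $2K$.

Now split $[0,T]$ into at most $1+\eta_0^{-6}\int_0^Tf^6$ intervals on which $\|f\|_{L^6}\le\eta_0$. Summing over them gives
$$
\int_0^Tf^4\lesssim1+\int_0^Tf^6. \tag{12}
$$

**Step 2: times at which the past has little effect.** By (12) and Proposition 1, $\int_0^Tf^4\lesssim T^{1/3}$ for $T\ge1$. By Hölder's inequality,
$$
\int_0^Tf^m\lesssim T^{1-m/4}\,T^{m/12}=T^{1/2-\varepsilon/6}.
$$
Let $h(\tau)=\int_0^\tau(\tau-s)^{-1/2}f(s)^m\,ds$. By Fubini's theorem,
$$
\frac1T\int_T^{2T}h(\tau)\,d\tau\lesssim T^{-1/2}\int_0^{2T}f^m\lesssim T^{-\varepsilon/6}.
$$
So there are times $\tau_n\to\infty$ with $h(\tau_n)\to0$. Consider
$$
e^{-i(t-\tau_n)A}u(\tau_n)-e^{-itA}u(0)=-i\int_0^{\tau_n}e^{-i(t-s)A}F(u(s))\,ds .
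$$
The left side has $L^4_tL^\infty_x$ norm at most $2K$. By (4), the right side has $L^\infty_x$ norm at most $Ch(\tau_n)$ for every $t\ge\tau_n$. Since $q>4$ and $g_0\in L^4\cap L^\infty\subset L^q$,
$$
\delta_n:=\|g_{\tau_n}\|_{L^q(\tau_n,\infty)}\le\|g_0\|_{L^q(\tau_n,\infty)}+Ch(\tau_n)^{1-4/q}\longrightarrow0 .
$$

**Step 3: conclusion.** Since $m/q-1/2=1/q$, HLS applies from $L^{q/m}$ to $L^q$. By (10), the continuous function $X(t)=\|f\|_{L^q(\tau_n,t)}$ satisfies
$$
X(t)\le\delta_n+CX(t)^m,\qquad X(\tau_n)=0 .
$$
Choose $r>0$ with $Cr^m<r/2$, and then $n$ with $\delta_n<r/2$. Then $X$ never reaches $r$, so $f\in L^q(0,\infty)$.

As $f$ is bounded and $q\le6$, we get $f\in L^6(0,\infty)$. Then $f\in L^4(0,\infty)$ by (12). Since $\beta-1>4$, inequality (3) gives $F(u)\in L^1((0,\infty);H^1)$. Hence
$$
e^{itA}u(t)=u(0)-i\int_0^te^{isA}F(u(s))\,ds
$$
has a limit $\phi_+$ in $H^1$ as $t\to+\infty$. Because $e^{-itA}$ is uniformly bounded on $H^1$, this proves Theorem A. ∎

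## 5. Supplement: proof of Theorem B

We now assume only (H). We use a minimal energy level as in [KM]. In place of a profile decomposition we remove a single weak limit after it has dispersed, an idea from Bourgain's induction on energy [B].

Write $S_I(u)=\|u\|_{L^q(I;L^\infty)}$ and $S_+=S_{[0,\infty)}$. Step 1 and the last paragraph of Step 3 do not use (R). So $S_+(u)<\infty$ implies scattering at $+\infty$. If some solution does not scatter, then
$$
E_*=\sup\Big\{E\ge0:\ \sup_{\mathcal E(u)\le E}S_{\mathbb R}(u)<\infty\Big\}
$$
is therefore finite. Two facts hold uniformly for solutions with $\mathcal E\le E_*+1$.

**(i)** *There are $\eta,C>0$ such that $S_I(u)\le C$ whenever $\|u(t)\|_\infty\le\eta$ on the interval $I$.*

To see this, repeat the continuity argument of Step 1, using $\|f^m\|_{L^{4/3}}\le\eta^\varepsilon\|f\|_{L^4}^3$ in (11).

**(ii)** *For each $B$ there is $\theta>0$ with the following property. If $u,w$ are solutions with $S_+(w)\le B$ and $S_+\big(e^{-itA}(u(0)-w(0))\big)\le\theta$, then $S_+(u)\le B+1$.*

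Put $d=\|u-w\|_\infty$ and $k=\|w\|_\infty$. Then $\|F(u)-F(w)\|_1\lesssim k^{m-1}d+d^m$. As in Step 3, $X(t)=\|d\|_{L^q(0,t)}$ satisfies
$$
X(t)\le\theta+C\|k^{m-1}d\|_{L^{q/m}(0,t)}+CX(t)^m .
$$
Split $[0,\infty)$ into $O_B(1)$ intervals $[t_j,t_{j+1})$ on which $C\|k\|_{L^q}^{m-1}\le\frac14$. As long as $CX^{m-1}\le\frac14$, we have $X(t)\le2\theta+2CB^{m-1}X(t_j)$ on the $j$th interval. By induction, $X\le C_B\theta$. For small $\theta$ this persists for all times by continuity, which proves (ii).

**Lemma 2.** *Let $u_n$ be solutions with $\limsup\mathcal E(u_n)\le E_*$, $\|u_n(0)\|_\infty\ge\eta$ and $S_+(u_n)\to\infty$, infinite values being allowed. Then a subsequence of $u_n(0)$ converges in $H^1$ to the datum of a solution $v$ with $S_+(v)=\infty$.*

*Proof.* Choose $x_n$ with $|u_n(0,x_n)|\ge\eta$. Along a subsequence, either $|x_n|\to\infty$ or $x_n$ is bounded. In the second case replace $x_n$ by $0$.

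The function $U_n=u_n(t,x+x_n)$ solves (1) with coefficients $a_n=a(\cdot+x_n)$ and $c_n=c(\cdot+x_n)$. Write $A_n,Q_n,\mathcal E_n$ for the corresponding objects. By translation, (4), (5) and (ii) hold for $A_n$ with the same constants.

Let $(a_*,c_*)$ be $(1,0)$ in the first case and $(a,c)$ in the second, with operator $A_*$ and form $Q_*$. The triple $(a_n,a_n',c_n)$ is uniformly bounded and tends to $(a_*,a_*',c_*)$ in $L^1_{\rm loc}$. So the corresponding multiplication operators converge strongly on $L^2$, and $A_n\phi\to A_*\phi$ in $L^2$ for $\phi\in H^2$. We claim that
$$
S_+\big(e^{-itA_n}\psi-e^{-itA_*}\psi\big)\to0\qquad\text{for every }\psi\in H^1. \tag{13}
$$
For $\psi\in C_c^\infty$ and fixed $t$, the difference equals $-i\int_0^te^{-i(t-s)A_n}(A_n-A_*)e^{-isA_*}\psi\,ds$. It tends to $0$ in $L^2$. It is bounded in $H^1$, so it also tends to $0$ in $L^\infty$. By (4), its $L^\infty$ norm is at most $C_\psi\langle t\rangle^{-1/2}\in L^q$, and dominated convergence gives (13). The general case follows by density, since $S_+(e^{-itA_n}\psi)\lesssim\|\psi\|_{H^1}$, and likewise for $A_*$.

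The sequence $U_n$ is bounded in $L^\infty_tH^1$, and $\partial_tU_n$ is bounded in $L^\infty_tH^{-1}$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to some $v$, with $U_n(t)\rightharpoonup v(t)$ in $H^1$ for each $t$. The limit solves (1) with operator $A_*$, and it is continuous in $H^1$ by Duhamel's formula. By the choice of $x_n$, the mass $\sigma=\|v(0)\|_2^2$ satisfies $0<\sigma\le E_*$.

Suppose that $S_+(v)<\infty$. Then $v$ scatters at $+\infty$. By (4), (5) and density,
$$
\|v(\tau)\|_{\beta+1}\to0,\qquad S_+\big(e^{-itA_*}v(\tau)\big)\to0\qquad(\tau\to\infty).
$$
Let $B$ bound $S_{\mathbb R}$ for all solutions with $\mathcal E\le E_*-\sigma/2$, and take $\theta$ from (ii). For fixed $\tau$, weak convergence gives
$$
Q_n\big(U_n(\tau)-v(\tau)\big)=Q_n(U_n(\tau))-Q_*(v(\tau))+o(1).
$$
Since $Q_*(v(\tau))\ge\sigma$, it follows that
$$
\limsup_n\mathcal E_n\big(U_n(\tau)-v(\tau)\big)\le E_*-\sigma+C\|v(\tau)\|_{\beta+1}.
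$$
Fix $\tau$ so large that the right side is less than $E_*-\sigma/2$ and $S_+(e^{-itA_*}v(\tau))<\theta$. For large $n$, the solution of the $A_n$-equation with datum $U_n(\tau)-v(\tau)$ has $S_+\le B$. By (13) and (ii), $S_{[\tau,\infty)}(U_n)\le B+1$. Also $S_{[0,\tau]}(U_n)\lesssim\tau^{1/q}$. This contradicts $S_+(u_n)\to\infty$.

So $S_+(v)=\infty$. Theorem A for $(a,c)=(1,0)$ now excludes the case $|x_n|\to\infty$. Hence $U_n=u_n$, $A_*=A$, and
$$
\mathcal E(v)\ge E_*\ge\limsup\mathcal E(u_n).
$$
Both terms of $\mathcal E$ are weakly lower semicontinuous, so $Q(u_n(0))\to Q(v(0))$. The convergence in $H^1$ is therefore strong. ∎

*Proof of Theorem B.* Choose solutions $u_n$ with $\mathcal E(u_n)\le E_*+1/n$ and $S_{\mathbb R}(u_n)>3n$. There are three consecutive intervals $I$ with $S_I(u_n)\ge n$. By (i), for large $n$ the middle one contains a time at which $\|u_n\|_\infty\ge\eta$. Translate this time to $0$.

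Apply Lemma 2 to $u_n$, and then to $\bar u_n(-t)$ along the resulting subsequence. This gives a solution $v\ne0$ with $\mathcal E(v)\le E_*$ and $S_I(v)=\infty$ on every half-line $I$.

By (i), the closed set $Z=\{t:\|v(t)\|_\infty\ge\eta\}$ is unbounded above and below. For any sequence $t_n\in Z$, Lemma 2 applies to $v(t_n+\cdot)$. Thus $v(Z)$ is relatively compact in $H^1$.

Suppose that $\mathbb R\setminus Z$ had components $(t_n,t_n')$ with $t_n'-t_n\to\infty$. By Lemma 2 and continuous dependence, a subsequence of $v(t_n+\cdot)$ would converge to a solution $w$ with $S_+(w)=\infty$ and $\|w(t)\|_\infty\le\eta$ for all $t\ge0$. This contradicts (i).

So the components have length at most some $\ell<\infty$. The orbit of $v$ then lies in the image of the compact set $[0,\ell]\times\overline{v(Z)}$ under the continuous flow map. ∎
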